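\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HdR}{H^{1}_{\mathrm{dR}}}
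\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the period conjecture for $p$-adic abelian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Furusho predicts that linear relations among real multiple zeta values persist among the $p$-adic ones. We prove the corresponding assertion, together with its converse, for abelian integrals of all three kinds between algebraic points, on curves of any genus and any reduction type. For every prime $p$, the $\oQ$-vector space of $p$-adic abelian integrals is the quotient of the space of complex abelian integrals by the integrals over closed paths. We also prove a $p$-adic form of the Kontsevich--Zagier conjecture in dimension one: every $\oQ$-linear relation among these $p$-adic numbers follows from linearity and change of variables on curves. The transcendence inputs are W\"ustholz's analytic subgroup theorem and its $p$-adic version.
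\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complex and $p$-adic periods}
Many periods have $p$-adic companions, defined by integrating the same differential forms in the sense of Coleman. The best known examples are the multiple zeta values $\zeta(\mathfrak{s})$ and the $p$-adic multiple zeta values $\zeta_p(\mathfrak{s})$ of \cite{F04}. The two are defined by unrelated limiting processes, but they are expected to be linked as follows (see \cite{F06,F07}, and \cite[Sec.~1.1]{CM21} for this formulation).

\begin{conjecture}[Furusho]\label{Conj:Furusho}
Every $\QQ$-linear relation among real multiple zeta values of a given weight remains true when each $\zeta(\mathfrak{s})$ is replaced by $\zeta_p(\mathfrak{s})$.
\end{conjecture}

Behind this stands the conjecture of Kontsevich and Zagier \cite{KZ01}, according to which all relations among periods come from the formal rules of integration. For any class of periods with $p$-adic companions one is thus led to three questions.
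\begin{enumerate}
\item Do the relations among the complex numbers hold among the $p$-adic ones?
\item Which further relations do the $p$-adic numbers satisfy?
\item Do all the $p$-adic relations follow from formal rules?
\end{enumerate}
Chang and Mishiba \cite{CM21} answered the first question for multiple zeta values over function fields. The aim of this paper is to answer all three, in characteristic zero, for linear relations among one-dimensional periods.

\subsection{The main results}
Let $\oQ$ be the algebraic closure of $\QQ$ in $\CC$. We fix a prime $p$ and an embedding $\oQ\hookrightarrow\oQ_p$. Unless we say otherwise, a \emph{curve} is smooth, projective, connected and defined over $\oQ$. A triple $(X,\omega,D)$ is called \emph{admissible} if $X$ is a curve, $\omega$ is a rational differential on $X$ over $\oQ$, and $D$ is a divisor of degree zero supported on points of $X(\oQ)$ which are not poles of $\omega$. There is no restriction on the orders or the residues of the poles.

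Given such a triple, let $\gamma$ be an integral $1$-chain on $X(\CC)$ which avoids the poles of $\omega$ and has boundary $D$. The number $\int_\gamma\omega$ is called a \emph{$1$-period}, and it is called \emph{complete} if $D=0$. We denote by
\[
\cP_\infty^{\mathrm c}\subset\cP_\infty\subset\CC
\]
the $\oQ$-vector spaces spanned by the complete $1$-periods and by all $1$-periods respectively.

The $p$-adic companion of $\int_\gamma\omega$ was constructed by Coleman \cite{Co85} in the case of good reduction, and by Colmez \cite{Cz98} and Zarhin \cite{Z96} in general. It depends on $D$, but on no path. As in \cite{Cz98}, we do not choose a branch of the $p$-adic logarithm and treat $\log p$ as an indeterminate $\cL$. The integral is then an element
\[
I_p(\omega,D)\in\oQ_p\oplus\oQ\cdot\cL ,
\]
whose definition is recalled in Sec.~\ref{Sub:Integrals}. Setting $\cL=0$ gives the integral for the Iwasawa branch. Let $\cP_p$ be the $\oQ$-vector space spanned by all the $I_p(\omega,D)$. Our first theorem answers (1) and (2).

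\begin{theorem}\label{T:Comparison}
The rule $\int_\gamma\omega\mapsto I_p(\omega,\partial\gamma)$ defines a $\oQ$-linear map $\cP_\infty\to\cP_p$, and the sequence
\[
0\longrightarrow\cP_\infty^{\mathrm c}\longrightarrow\cP_\infty\longrightarrow\cP_p\longrightarrow0
\]
is exact. For the Iwasawa branch, the kernel of the resulting map $\cP_\infty\to\oQ_p$ is $\cP_\infty^{\mathrm c}\oplus\oQ\cdot\log p$.
\end{theorem}

To answer (3), let $\cA$ be the $\oQ$-vector space generated by symbols $[X,\omega,D]$, one for each admissible triple, subject to the following two rules. Each rule is imposed whenever all the triples in it are admissible.
\begin{itemize}
\item[(R1)] \emph{Linearity.} The symbol $[X,\omega,D]$ is $\oQ$-linear in $\omega$ and additive in $D$.
\item[(R2)] \emph{Change of variables.} For every non-constant morphism of curves $f\colon X\to Y$,
\[
[X,f^{*}\omega,D]=[Y,\omega,f_{*}D].
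\]
\end{itemize}

\begin{theorem}\label{T:Presentation}
The map $\cA\to\cP_p$ given by $[X,\omega,D]\mapsto I_p(\omega,D)$ is an isomorphism.
\end{theorem}

Thus every linear relation among $p$-adic $1$-periods has a derivation which uses only curves, and no separate Newton--Leibniz or Stokes rule is needed. As $\cA$ does not involve $p$, a relation which holds at one prime holds at all of them.

We now compare these statements with earlier work. Huber and W\"ustholz \cite{HW22} proved the period conjecture for linear relations among complex $1$-periods. The existence of the map in Theorem~\ref{T:Comparison} can also be derived from their work, whereas its kernel is a question of $p$-adic transcendence. In genus zero, Theorem~\ref{T:Comparison} amounts to Baker's theorem and its $p$-adic analogue, which goes back to Brumer \cite{Br67}. Transcendence results for $p$-adic logarithms on algebraic groups were obtained by Bertrand \cite{Be77}, Matev \cite{Ma10}, and Fuchs and Pham \cite{FP15,FP16}. The $p$-adic period conjectures of Mohajer and Sebbar \cite{MS25} concern a different pairing, of Fontaine type, for $1$-motives with good reduction. To our knowledge, the exact sequence and the presentation above have not been established before.

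\begin{remark}
Our results concern single integrals and linear relations. They do not prove Conjecture~\ref{Conj:Furusho}, which involves iterated integrals. We also prove no new transcendence estimate, since the two theorems of Sec.~\ref{Sub:Strategy} suffice.
\end{remark}

\subsection{Strategy of proof}\label{Sub:Strategy}
In what follows, a \emph{group} is a connected commutative algebraic group over $\oQ$. We use the analytic subgroup theorem at two places.

\begin{theorem}[W\"ustholz \cite{W89}]\label{T:Wustholz}
Let $G$ be a group and let $W\subset\Lie G$ be a $\oQ$-subspace. Suppose that there is a nonzero $u\in W\otimes\CC$ with $\exp_G(u)\in G(\oQ)$. Then $W$ contains the Lie algebra of an algebraic subgroup of $G$ of positive dimension, defined over $\oQ$.
\end{theorem}

The $p$-adic logarithm $\log_G$ and its domain $G(\oQ_p)_f$ are recalled in Sec.~\ref{Sub:Log}.

\begin{theorem}[Matev \cite{Ma10}, Fuchs--Pham \cite{FP15}]\label{T:Matev}
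Let $G$ be a group and let $W\subset\Lie G$ be a $\oQ$-subspace. Suppose that there is $x\in G(\oQ)\cap G(\oQ_p)_f$ with $0\neq\log_G(x)\in W\otimes\oQ_p$. Then $W$ contains the Lie algebra of an algebraic subgroup of $G$ of positive dimension, defined over $\oQ$.
\end{theorem}

The proof of the main results has three steps.
\begin{itemize}
\item[(I)] We express both integrals as values of one invariant form $\omega$ on logarithms of one algebraic point $x$ of a generalized Jacobian. If $x$ is outside the domain of $\log_G$, we move it there by means of an algebraic point of a torus.
\item[(II)] We show that the vanishing of either value forces a multiple of $x$ into an algebraic subgroup on which $\omega$ vanishes. This condition refers to no place of $\oQ$. Carrying a relation from one place to another through such a subgroup is the technique used for $t$-modules in \cite[Sec.~1.3]{CM21}.
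\item[(III)] We turn the subgroup into a derivation from (R1) and (R2). Its inverse image in a large symmetric power of the curve is irreducible, and a suitable curve in this inverse image supplies all the changes of variables.
\end{itemize}

\subsection{The structure of $\cP_p$}
The relations can be described explicitly. Let $\cP_p^{\log}\subset\cP_p$ be spanned by the logarithms $\Log\alpha:=I_p(dt/t,[\alpha]-[1])$ for $\alpha\in\oQ^{\times}$, and let $\cP_p^{\mathrm{II}}\subset\cP_p$ be spanned by the integrals of differentials without residues. Below, $B$ runs over representatives of the isogeny classes of simple abelian varieties over $\oQ$. We put $E_B:=\End(B)\otimes\QQ$ and $B_{\QQ}:=B(\oQ)\otimes\QQ$. The division algebra $E_B$ acts on the left on $B_{\QQ}$, and on the right, by pullback, on $\HdR(B)$ and $\oQ\otimes\Pic^0(B)$.

\begin{theorem}\label{T:Structure}
The sum $\cP_p^{\log}+\cP_p^{\mathrm{II}}$ is direct, $\cP_p^{\mathrm{II}}$ contains $\oQ$, and there are natural isomorphisms
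\begin{align*}
\cP_p^{\log}&\cong\oQ\otimes_{\ZZ}\oQ^{\times},\\
\cP_p^{\mathrm{II}}\big/\,\oQ&\cong\bigoplus_B\HdR(B)\otimes_{E_B}B_{\QQ},\\
\cP_p\big/\bigl(\cP_p^{\log}\oplus\cP_p^{\mathrm{II}}\bigr)&\cong\bigoplus_B\bigl(\oQ\otimes_{\ZZ}\Pic^0(B)\bigr)\otimes_{E_B}B_{\QQ}.
\end{align*}
\end{theorem}

This is the $p$-adic counterpart of the dimension formulas in \cite{HW22}.

\subsection{Organization of this paper}
Section~\ref{Sec:Log} carries out Step (I), and Section~\ref{Sec:Key} carries out Steps (II) and (III). Theorems~\ref{T:Comparison} and \ref{T:Presentation} are proved in Section~\ref{Sec:Proof}, which also contains examples. In Section~\ref{Sec:Structure} we prove Theorem~\ref{T:Structure} and give two applications.

\section{Logarithmic interpretations for abelian integrals}\label{Sec:Log}

\subsection{Commutative algebraic groups}
Let $G$ be a group, written additively. By Chevalley's theorem there is an exact sequence
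\begin{equation}\label{E:Chevalley}
0\longrightarrow T\times V\longrightarrow G\longrightarrow A\longrightarrow0,
\end{equation}
where $T$ is a torus, $V$ is a vector group and $A$ is an abelian variety. All three are functorial in $G$. We call $G$ \emph{torus-free} if $T$ is trivial. A torus-free group has no nontrivial homomorphism to a torus.

We identify the space $\Omega_G$ of invariant $1$-forms on $G$ with the dual of $\Lie G$. Invariant forms are closed, and for two morphisms $g_1,g_2$ from a smooth variety to $G$ we have
\begin{equation}\label{E:Additive}
(g_1+g_2)^{*}\omega=g_1^{*}\omega+g_2^{*}\omega\qquad(\omega\in\Omega_G).
\end{equation}

\subsection{The $p$-adic logarithm}\label{Sub:Log}
Let $K\subset\oQ_p$ be a finite extension of $\QQ_p$ over which \eqref{E:Chevalley} is defined and $T$ is split. The $p$-adic Lie group $G(K)$ has a compact open subgroup $C$. Let $G(K)_f$ be the subgroup of the points having a positive multiple in $C$. It does not depend on $C$, and it contains every compact subgroup. There is a unique analytic homomorphism
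\[
\log_G\colon G(K)_f\longrightarrow\Lie G(K)
\]
whose differential at $0$ is the identity. Its kernel is the torsion subgroup, and it is functorial in $G$ and $K$ (see \cite[Ch.~III, \S7.6]{Bo72}). Taking the union over $K$ defines $\log_G$ on a subgroup $G(\oQ_p)_f$ of $G(\oQ_p)$.

The following extension of $\log_G$ to all points is standard (cf.~\cite{Cz98,Z96}). We give the details because we need the correction term to be algebraic.

\begin{lemma}\label{L:Cocharacter}
For every $x\in G(\oQ_p)$ there are an integer $n\geq1$ and a homomorphism $\lambda\colon\Gm\to G$ over $\oQ$ such that $nx-\lambda(p)\in G(\oQ_p)_f$. The element $\lambda/n$ of $\Hom(\Gm,G)\otimes\QQ$ depends only on $x$.
\end{lemma}

\begin{proof}
Enlarge $K$ so that $x\in G(K)$. Since $G\to A$ is smooth, the image of $C$ in the compact group $A(K)$ is open, and hence has finite index. So a positive multiple of $x$ lies in $C+T(K)+V(K)$. We have $V(K)\subset G(K)_f$, because $p^{k}v\to0$ for $v\in V(K)$. Let $e$ be the ramification index of $K$. The $e$th power of a point of $T(K)\cong(K^{\times})^{\dim T}$ is the product of some $\lambda(p)$ with a point of the compact group $(\mathcal{O}_K^{\times})^{\dim T}$. This proves the existence of $(n,\lambda)$.

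If $(n',\lambda')$ is another such pair, then $(n'\lambda-n\lambda')(p)$ has a positive multiple in the compact group $C\cap T(K)$. Its coordinates are therefore units, and so $n'\lambda=n\lambda'$.
\end{proof}

With $(n,\lambda)$ as in the lemma, let $\partial\lambda\in\Lie G$ be the image under $\lambda$ of the standard generator of $\Lie\Gm$. We define
\begin{equation}\label{E:DefLog}
\Log_G(x):=\frac1n\Bigl(\log_G\bigl(nx-\lambda(p)\bigr)+\cL\cdot\partial\lambda\Bigr).
\end{equation}
The right hand side is unchanged when $(n,\lambda)$ is replaced by $(mn,m\lambda)$, so it depends only on $x$. The map $\Log_G$ is a homomorphism. If $h\colon G'\to G$ is a homomorphism of groups and $(n,\lambda)$ serves for $x'\in G'(\oQ_p)$, then $(n,h\circ\lambda)$ serves for $h(x')$. Hence
\begin{equation}\label{E:Functorial}
(h^{*}\omega)\bigl(\Log_{G'}x'\bigr)=\omega\bigl(\Log_Gh(x')\bigr)\qquad(\omega\in\Omega_G).
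\end{equation}
Note that $\omega(\Log_Gx)\in\oQ_p\oplus\oQ\cdot\cL$, since $\omega(\partial\lambda)$ is algebraic.

\subsection{Abelian integrals}\label{Sub:Integrals}
Let $X$ be a curve of genus $g$, let $\fm$ be a nonzero effective divisor on $X$, and let $U$ be the complement of its support. We need the following facts about the generalized Jacobian $J_{\fm}$, for which we refer to \cite[Chs.~I, III and V]{S88}.
\begin{itemize}
\item[(J1)] The group $J_{\fm}$ has dimension $g+\deg\fm-1$. Its $\oQ$-points are the classes $[D]$ of degree zero divisors on $U$, modulo the divisors of functions congruent to $1$ modulo $\fm$.
\item[(J2)] For $P_0\in U(\oQ)$, the rule $j(P)=[P-P_0]$ defines a morphism $j\colon U\to J_{\fm}$, and $j^{*}$ is an isomorphism from $\Omega_{J_{\fm}}$ onto $H^0(X,\Omega^1(\fm))$. We identify these two spaces.
\item[(J3)] Let $\varphi\colon U\to G$ be a morphism to a group. After increasing the multiplicities of $\fm$, there is a homomorphism $h\colon J_{\fm}\to G$ with $\varphi=h\circ j+\varphi(P_0)$.
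\end{itemize}

\begin{definition}
Let $(X,\omega,D)$ be admissible. Choose $\fm$ disjoint from $D$ with $\omega\in H^0(X,\Omega^1(\fm))$, and put
\[
I_p(\omega,D):=\omega\bigl(\Log_{J_{\fm}}[D]\bigr).
\]
\end{definition}

Applying \eqref{E:Functorial} to the projections $J_{\fm'}\to J_{\fm}$ for $\fm'\geq\fm$, we see that this does not depend on $\fm$. For a morphism $\varphi\colon U\to G$ and a degree zero divisor $D=\sum n_P[P]$ on $U$, write $\varphi(D):=\sum n_P\varphi(P)$. Then (J3) and \eqref{E:Functorial} give
\begin{equation}\label{E:Pullback}
I_p(\varphi^{*}\omega,D)=\omega\bigl(\Log_G\varphi(D)\bigr)\qquad(\omega\in\Omega_G).
\end{equation}
In particular, on $\PP^1$ we have $I_p(dt,[1]-[0])=1$ and $I_p(dt/t,[p]-[1])=\cL$.

On the complex side, let $\gamma$ be a chain on $U(\CC)$ with boundary $D$. Integration over $\gamma$ is a linear form on $\Omega_{J_{\fm}}$, that is, a vector $u_\gamma\in\Lie J_{\fm}\otimes\CC$. Lifting the paths of $j_{*}\gamma$ through the exponential map, we obtain
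\begin{equation}\label{E:ComplexLog}
\exp_{J_{\fm}}(u_\gamma)=[D],\qquad\omega(u_\gamma)=\int_\gamma\omega .
\end{equation}

\begin{proposition}\label{P:Evaluation}
There are surjective $\oQ$-linear maps
\[
\mathrm{ev}_p\colon\cA\to\cP_p,\qquad\mathrm{ev}_\infty\colon\cA\to\cP_\infty/\cP_\infty^{\mathrm c},
\]
which send $[X,\omega,D]$ to $I_p(\omega,D)$ and to the class of $\int_\gamma\omega$ respectively, where $\gamma$ is any chain which avoids the poles of $\omega$ and has boundary $D$.
\end{proposition}

\begin{proof}
A chain $\gamma$ exists because $D$ has degree zero, and two choices differ by a cycle. Rules (R1) and (R2) for $\mathrm{ev}_\infty$ are the usual properties of integrals. Rule (R1) for $\mathrm{ev}_p$ follows by using one $\fm$ for all the triples involved. For (R2), let $j$ be the morphism (J2) for a modulus on $Y$ supported on the poles of $\omega$ and on one further point outside the image of the support of $D$. Now apply \eqref{E:Pullback} to $\varphi=j\circ f$. Surjectivity holds by definition.
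\end{proof}

\section{The key lemmas}\label{Sec:Key}

\subsection{Degenerate data}
By a \emph{datum} we mean a triple $(G,\omega,x)$, where $G$ is a group, $\omega\in\Omega_G$ and $x\in G(\oQ)$. If $\omega$ vanishes on two connected algebraic subgroups, then it vanishes on their sum. So there is a largest connected algebraic subgroup $N(\omega)\subset G$ on which $\omega$ vanishes.

\begin{definition}
The datum $(G,\omega,x)$ is \emph{degenerate} if a positive multiple of $x$ lies in $N(\omega)$.
\end{definition}

\begin{lemma}\label{L:Key}
Let $(G,\omega,x)$ be a datum.
\begin{itemize}
\item[(a)] It is degenerate if and only if $\omega(\Log_Gx)=0$.
\item[(b)] It is degenerate if $\omega(u)=0$ for some $u\in\Lie G\otimes\CC$ with $\exp_G(u)=x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi\colon G\to G':=G/N(\omega)$ be the quotient map. We have $\omega=\pi^{*}\omega'$ with $\omega'\in\Omega_{G'}$. Put $W:=\Ker\omega'\subset\Lie G'$. By the maximality of $N(\omega)$, the space $W$ contains the Lie algebra of no algebraic subgroup of positive dimension.

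In the situation of (b), the image $u'$ of $u$ lies in $W\otimes\CC$ and has the algebraic exponential $\pi(x)$. Theorem~\ref{T:Wustholz} forces $u'=0$, and so $\pi(x)=0$.

For (a), a degenerate datum satisfies $\omega(\Log_Gx)=0$ by \eqref{E:Functorial} applied to $N(\omega)\hookrightarrow G$. Conversely, suppose that $\omega(\Log_Gx)=0$. Take $(n,\lambda)$ as in Lemma~\ref{L:Cocharacter} and put
\[
y:=nx-\lambda(p)\in G(\oQ)\cap G(\oQ_p)_f .
\]
Since $\cL$ is an indeterminate, \eqref{E:DefLog} gives both $\omega(\partial\lambda)=0$ and $\omega(\log_Gy)=0$. The first equality shows that $\lambda(\Gm)\subset N(\omega)$, whence $\pi(y)=n\pi(x)$. The second shows that $\log_{G'}\pi(y)\in W\otimes\oQ_p$. By Theorem~\ref{T:Matev} this logarithm is zero. Thus $\pi(y)$ is torsion, and so is $\pi(x)$.
\end{proof}

\subsection{From subgroups to changes of variables}
We will use twice that any two points of an irreducible variety over $\oQ$ lie on a closed irreducible curve, possibly singular \cite[Sec.~6]{Mu70}. We also note that (R2) remains true for a constant morphism $f$ whose value is not a pole of $\omega$, since both sides then vanish by (R1).

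\begin{lemma}\label{L:OneSymbol}
Every element of $\cA$ is equal to a single symbol $[X,\omega,D]$.
\end{lemma}

\begin{proof}
By (R1), a nonzero element can be written as
\[
a=\sum_{i=1}^{r}\bigl[X_i,\omega_i,[Q_i]-[P_i]\bigr],\qquad P_i\neq Q_i .
\]
Let $U_i\subset X_i$ be the locus where $\omega_i$ is regular. Choose an irreducible curve in $\prod U_i$ through $(P_i)_i$ and $(Q_i)_i$, and let $X$ be its smooth projective model. We obtain morphisms $f_i\colon X\to X_i$ and points $P,Q\in X(\oQ)$ with $f_i(P)=P_i$ and $f_i(Q)=Q_i$ for all $i$. By (R2) and (R1),
\[
a=\Bigl[X,\ \sum_if_i^{*}\omega_i,\ [Q]-[P]\Bigr].\qedhere
\]
\end{proof}

\begin{lemma}\label{L:Irreducible}
Let $X,\fm,U$ be as in Sec.~\ref{Sub:Integrals}, and let $E_0$ be an effective divisor on $U$ of degree $d\geq2g+\deg\fm$. Consider the morphism
\[
\sigma\colon\Sym^dU\to J_{\fm},\qquad E\mapsto[E-E_0].
\]
For every connected algebraic subgroup $N\subset J_{\fm}$, the set $\sigma^{-1}(N)$ is irreducible.
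\end{lemma}

\begin{proof}
Any point of $J_{\fm}(\oQ)$ has the form $[E'-E_0]$, with $E'$ a divisor of degree $d$ on $U$. The fiber of $\sigma$ over it consists of the divisors $E'+\dv(f)$ with $f\in H^0(X,\mathcal{O}(E'))$ and $f\equiv1\bmod\fm$. Since $\deg(E'-\fm)>2g-2$, the restriction map from $H^0(X,\mathcal{O}(E'))$ to $H^0(\fm,\mathcal{O}_{\fm})$ is surjective. By Riemann--Roch, these functions $f$ therefore form an affine space of dimension
\[
d+1-g-\deg\fm=d-\dim J_{\fm}.
\]
As $\fm\neq0$, the morphism $f\mapsto E'+\dv(f)$ is a bijection from this affine space onto the fiber.

Thus $\sigma$ is a morphism of smooth varieties all of whose fibers are irreducible of dimension $d-\dim J_{\fm}$. It is therefore flat, and its base change $\sigma^{-1}(N)\to N$ is open. Two non-empty open subsets of $\sigma^{-1}(N)$ have images which meet, because $N$ is irreducible. They then meet each other in the irreducible fiber over a common point of their images.
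\end{proof}

\begin{lemma}\label{L:Formal}
Let $(X,\omega,D)$ be admissible, and let $\fm$ be disjoint from $D$ with $\omega\in H^0(X,\Omega^1(\fm))$. If the datum $(J_{\fm},\omega,[D])$ is degenerate, then $[X,\omega,D]=0$ in $\cA$.
\end{lemma}

\begin{proof}
Put $N:=N(\omega)$. By (R1) we may replace $D$ by a positive multiple, and so assume that $[D]\in N$. We may also assume that $D\neq0$. Write $D=E_1-E_0$, where $E_0$ and $E_1$ are effective divisors on $U$ of the same degree $d\geq2g+\deg\fm$.

Both $E_0$ and $E_1$ lie in $\sigma^{-1}(N)$. By Lemma~\ref{L:Irreducible} they lie on a closed irreducible curve $Y\subset\sigma^{-1}(N)$. Since $U^d\to\Sym^dU$ is finite and surjective, some closed irreducible curve in $U^d$ maps onto $Y$. Let $Z^{\circ}$ be its normalization and let $Z$ be the smooth completion of $Z^{\circ}$. The coordinates of $U^d$ give morphisms $f_1,\dots,f_d\colon Z\to X$ with $f_i(Z^{\circ})\subset U$, and there are points $z_0,z_1\in Z^{\circ}(\oQ)$ such that
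\[
\sum_{i=1}^{d}[f_i(z_k)]=E_k\qquad(k=0,1).
\]
The morphism $\sum_ij\circ f_i\colon Z^{\circ}\to J_{\fm}$ takes its values in a coset of $N$. So \eqref{E:Additive} gives $\sum_if_i^{*}\omega=0$. Using (R1), (R2) and (R1) in turn, we find
\begin{align*}
[X,\omega,D]&=\sum_{i=1}^{d}\bigl[X,\omega,[f_i(z_1)]-[f_i(z_0)]\bigr]\\
&=\sum_{i=1}^{d}\bigl[Z,f_i^{*}\omega,[z_1]-[z_0]\bigr]=\bigl[Z,0,[z_1]-[z_0]\bigr]=0.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorems~\ref{T:Comparison} and \ref{T:Presentation}}\label{Sec:Proof}

\subsection{Proof of Theorem~\ref{T:Presentation}}
By Proposition~\ref{P:Evaluation}, only the injectivity of $\mathrm{ev}_p$ remains. Let $a\in\Ker\mathrm{ev}_p$. By Lemma~\ref{L:OneSymbol} we can write $a=[X,\omega,D]$. Then $\omega(\Log_{J_{\fm}}[D])=0$, so the datum $(J_{\fm},\omega,[D])$ is degenerate by Lemma~\ref{L:Key}(a). Lemma~\ref{L:Formal} gives $a=0$. \qed

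\subsection{Proof of Theorem~\ref{T:Comparison}}
We first show that $\mathrm{ev}_\infty$ is injective. An element of its kernel is again a single symbol $[X,\omega,D]$. Choose $\fm$ as before, and a chain $\gamma$ on $U(\CC)$ with boundary $D$. By assumption,
\[
\int_\gamma\omega=\sum_{i=1}^{r}\int_{\delta_i}\omega_i
\]
for some differentials $\omega_i$ and cycles $\delta_i$ on curves $X_i$, the algebraic coefficients being absorbed into the $\omega_i$. Let $J_i$ be the generalized Jacobian of $X_i$ for a modulus which bounds the poles of $\omega_i$ and avoids $\delta_i$; such a modulus exists after a small deformation of $\delta_i$. Put
\[
G:=J_{\fm}\times J_1\times\dots\times J_r,\qquad\eta:=(\omega,-\omega_1,\dots,-\omega_r)\in\Omega_G,
\]
and $u:=(u_\gamma,u_{\delta_1},\dots,u_{\delta_r})$. By \eqref{E:ComplexLog} we have $\eta(u)=0$ and
\[
\exp_G(u)=([D],0,\dots,0).
\]
By Lemma~\ref{L:Key}(b), a positive multiple of this point lies in $N(\eta)\cap(J_{\fm}\times0)$, and a further multiple lies in the identity component of this intersection. That component is a connected subgroup of $J_{\fm}$ on which $\omega$ vanishes. Hence $(J_{\fm},\omega,[D])$ is degenerate, and $[X,\omega,D]=0$ by Lemma~\ref{L:Formal}.

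Both evaluation maps are now known to be bijective. The isomorphism
\[
\mathrm{ev}_p\circ\mathrm{ev}_\infty^{-1}\colon\cP_\infty/\cP_\infty^{\mathrm c}\longrightarrow\cP_p
\]
gives the asserted exact sequence.

Finally, $\cP_p$ is contained in $\oQ_p\oplus\oQ\cdot\cL$ and contains $\cL$, which is the image of $\log p=\int_1^pdt/t$. So the kernel of the specialization $\cL\mapsto0$ on $\cP_p$ is the line $\oQ\cdot\cL$. Its inverse image in $\cP_\infty$ is $\cP_\infty^{\mathrm c}\oplus\oQ\cdot\log p$. \qed

\begin{corollary}\label{C:AllPlaces}
Let $(X_i,\omega_i,D_i)$ be finitely many admissible triples, let $\gamma_i$ be chains avoiding the poles of $\omega_i$ with $\partial\gamma_i=D_i$, and let $c\in\oQ$. The following are equivalent.
\begin{itemize}
\item[(a)] $\sum_iI_p(\omega_i,D_i)=c$ for one prime $p$ and one embedding $\oQ\hookrightarrow\oQ_p$.
\item[(b)] The same equality holds for every prime and every embedding.
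\item[(c)] $\sum_i\int_{\gamma_i}\omega_i\in c+\cP_\infty^{\mathrm c}$.
\end{itemize}
\end{corollary}

\begin{proof}
Each condition says that $\sum_i[X_i,\omega_i,D_i]=[\PP^1,c\,dt,[1]-[0]]$ in $\cA$.
\end{proof}

\subsection{Examples}

\begin{example}
For $\omega=t^4(1-t)^4\,dt/(1+t^2)$ one has $\int_0^1\omega=22/7-\pi$. As $\pi\in\cP_\infty^{\mathrm c}$, we get $I_p(\omega,[1]-[0])=22/7$ for every $p$.
\end{example}

\begin{example}
Let $X$ be the curve with affine equation $y^2=1-x^4$, and let $\omega=x^2\,dx/y$. Put $a:=(\sqrt2-1)^{1/2}$, $P:=(0,1)$ and $Q:=(a,\sqrt{1-a^4})$. Fagnano's involution
\[
\iota(x,y)=\Bigl(\frac{y}{1+x^2},\frac{2x}{1+x^2}\Bigr)
\]
fixes $Q$, sends $P$ to $(1,0)$, and satisfies $\omega+\iota^{*}\omega=-d\bigl(xy/(1+x^2)\bigr)$. Integration from $P$ to $Q$ along the real arc gives
\[
\int_0^a\frac{x^2\,dx}{\sqrt{1-x^4}}=\frac{1-\sqrt2}{2}+\frac12\int_0^1\frac{x^2\,dx}{\sqrt{1-x^4}} .
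\]
The last integral is a quarter of a complete period. Hence $I_p(\omega,[Q]-[P])=(1-\sqrt2)/2$ for every $p$ and every embedding.
\end{example}

\section{The structure of $\cP_p$}\label{Sec:Structure}

\subsection{The set up}
We call $\omega(\Log_Gx)$ the \emph{value} of the datum $(G,\omega,x)$. The sum of two values is the value of the product of the two data. Every value lies in $\cP_p$, by \eqref{E:Pullback} applied to the normalization of a curve in $G$ through $0$ and $x$. Hence $\cP_p$ is precisely the set of all values.

We recall the description of \eqref{E:Chevalley} for $G=J_{\fm}$ (see \cite[Chs.~V and VII]{S88}). The abelian quotient is $\Jac X$. With suitable sign conventions, the following holds.
\begin{itemize}
\item[(J4)] The characters of $T$ are the degree zero divisors supported on $\fm$. The restriction of $\omega\in\Omega_{J_{\fm}}$ to $T$, viewed in $\Omega_T=\oQ\otimes\Hom(T,\Gm)$, is the residue divisor $\Res\omega$. The extension of $\Jac X$ by $\Gm$ obtained by pushing out $J_{\fm}/V$ along a character corresponds to the class of that divisor in $\Pic^0(X)=\Pic^0(\Jac X)$.
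\end{itemize}
A differential without residues therefore descends to $J_{\fm}/T$. Conversely, by (J3) and (J4), an invariant form on a torus-free group pulls back to a differential without residues on any curve. So $\cP_p^{\mathrm{II}}$ is the set of values of the data with $G$ torus-free. Taking $G=\Ga$ shows that it contains $\oQ$.

By \eqref{E:Functorial}, the value of a datum does not change if we replace $(\omega,x)$ by $(\omega/n,nx)$, or $G$ by a connected subgroup containing $x$. Thus every value comes from a datum in which $\ZZ x$ is Zariski dense in $G$. We call such a datum \emph{reduced}. This reduction preserves torus-freeness.

\begin{lemma}\label{L:Invariant}
Let $M$ be a $\oQ$-vector space. Suppose that to each datum there is attached $c(G,\omega,x)\in M$, linear in $\omega$ and additive in $x$, such that
\[
c(G',h^{*}\omega,x')=c(G,\omega,h(x'))
\]
for all homomorphisms $h\colon G'\to G$. Then $\omega(\Log_Gx)\mapsto c(G,\omega,x)$ is a well-defined linear map $\cP_p\to M$. If $c$ is given only for torus-free groups, the same holds with $\cP_p^{\mathrm{II}}$ in place of $\cP_p$.
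\end{lemma}

\begin{proof}
The hypotheses imply that $c$ vanishes on degenerate data and turns products of data into sums. If two data $(G_i,\omega_i,x_i)$ have the same value, then
\[
\bigl(G_1\times G_2,(\omega_1,-\omega_2),(x_1,x_2)\bigr)
\]
is degenerate by Lemma~\ref{L:Key}(a). Hence $c(G_1,\omega_1,x_1)=c(G_2,\omega_2,x_2)$. For the last assertion, note that products and connected subgroups of torus-free groups are torus-free.
\end{proof}

Let $F$ be one of the contravariant additive functors $\HdR(-)$ and $\oQ\otimes\Pic^0(-)$ on abelian varieties up to isogeny, and put
\[
\cT(F):=\bigoplus_BF(B)\otimes_{E_B}B_{\QQ}.
\]
For an abelian variety $A$, choose an isogeny $(\pi_i)_i\colon A\to\prod_iB_i$ with each $B_i$ among our representatives. Let $\iota_i\in\Hom(B_i,A)\otimes\QQ$ be the components of its inverse, so that $\sum_i\iota_i\pi_i=1$. For $\xi\in F(A)$ and $x\in A(\oQ)$ we define
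\[
\{\xi,x\}:=\sum_i\iota_i^{*}\xi\otimes\pi_i(x)\in\cT(F).
\]

\begin{lemma}\label{L:Pairing}
The element $\{\xi,x\}$ is independent of the isogeny, and $\{h^{*}\xi,x'\}=\{\xi,h(x')\}$ for every homomorphism $h\colon A'\to A$. If $\ZZ x$ is Zariski dense in $A$ and $\{\xi,x\}=0$, then $\xi=0$.
\end{lemma}

\begin{proof}
Let $\pi'_k,\iota'_k$ be chosen for $A'$. The map $\pi_ih\iota'_k$ is zero unless $B'_k=B_i$, in which case it lies in $E_{B_i}$ and can be moved across the tensor sign. Therefore
\[
\{h^{*}\xi,x'\}=\sum_{i,k}(\pi_ih\iota'_k)^{*}\iota_i^{*}\xi\otimes\pi'_k(x')=\sum_{i,k}\iota_i^{*}\xi\otimes\pi_ih\iota'_k\pi'_k(x')=\{\xi,h(x')\}.
\]
The case $h=1$ gives the independence. If $\ZZ x$ is dense, then for each $B$ the points $\pi_i(x)$ with $B_i=B$ are linearly independent over $E_B$. So $\{\xi,x\}=0$ forces $\iota_i^{*}\xi=0$ for all $i$, and then $\xi=\sum_i\pi_i^{*}\iota_i^{*}\xi=0$.
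\end{proof}

\subsection{Proof of Theorem~\ref{T:Structure}}
For a datum $(G,\omega,x)$ we use the notation of \eqref{E:Chevalley}, and we write $\bar x$ for the image of $x$ in $A$.

\subsubsection{Logarithms}
Let $\alpha_1,\dots,\alpha_k\in\oQ^{\times}$ be multiplicatively independent, and suppose that
\[
a_1\Log\alpha_1+\dots+a_k\Log\alpha_k+\omega(\Log_Gx)=0
\]
with $a_i\in\oQ$ and $G$ torus-free. By Lemma~\ref{L:Key}(a), a positive multiple of $((\alpha_i)_i,x)$ lies in a connected subgroup $N\subset\Gm^k\times G$ on which $\sum a_i\,dt_i/t_i+\omega$ vanishes. By the independence of the $\alpha_i$, the group $N$ maps onto $\Gm^k$. So does its maximal torus $T_N$, because $N/T_N$ is torus-free. On the other hand $T_N$ maps trivially to $G$. Hence $\Gm^k\times0\subset N$, and all the $a_i$ vanish. This proves both $\cP_p^{\log}\cong\oQ\otimes\oQ^{\times}$ and $\cP_p^{\log}\cap\cP_p^{\mathrm{II}}=0$.

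\subsubsection{Integrals of the second kind}
If $G$ is torus-free, it is a torsor over $A$ under a vector group, and so $\HdR(G)=\HdR(A)$. An invariant form $\omega$ thus has a class $[\omega]\in\HdR(A)$. By Lemmas~\ref{L:Invariant} and \ref{L:Pairing}, the rule
\[
c_2(G,\omega,x):=\{[\omega],\bar x\}
\]
defines a linear map $c_2\colon\cP_p^{\mathrm{II}}\to\cT(\HdR)$, which kills $\oQ$. It is surjective, since every class in $\HdR(B)$ is represented by an invariant form on the universal vector extension of $B$.

Suppose that $c_2(G,\omega,x)=0$ for a reduced datum. Then $[\omega]=0$ by Lemma~\ref{L:Pairing}, so $\omega=df$ for a regular function $f$ on $G$ with $f(0)=0$. As $\omega$ is invariant, $f$ is a homomorphism $G\to\Ga$. By \eqref{E:Functorial} the value of the datum is $f(x)\in\oQ$. Therefore $\Ker c_2=\oQ$.

\subsubsection{Integrals of the third kind}
Now let $G$ be arbitrary. Pushing out $G/V$ along the characters of $T$ gives a homomorphism
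\[
e_G\colon\Hom(T,\Gm)\longrightarrow\Ext(A,\Gm)=\Pic^0(A),
\]
which is functorial in $G$. A character lies in its kernel exactly when it extends to $G$. For $\omega\in\Omega_G$, let $\rho(\omega)\in\oQ\otimes\Pic^0(A)$ be the image of $\omega|_T$ under $1\otimes e_G$. By Lemmas~\ref{L:Invariant} and \ref{L:Pairing}, the rule
\[
c_3(G,\omega,x):=\{\rho(\omega),\bar x\}
\]
defines a linear map $c_3\colon\cP_p\to\cT(\oQ\otimes\Pic^0)$. It kills $\cP_p^{\log}$ and $\cP_p^{\mathrm{II}}$. It is surjective: given $\xi\in\Pic^0(B)$ and $b\in B(\oQ)$, take for $G$ the extension of $B$ by $\Gm$ with class $\xi$, for $x$ a lift of $b$, and for $\omega$ a form restricting to $dt/t$.

Suppose that $c_3(G,\omega,x)=0$ for a reduced datum. Then $\rho(\omega)=0$ by Lemma~\ref{L:Pairing}. Since $\oQ$ is flat over $\ZZ$, this means that $\omega|_T\in\oQ\otimes\Ker e_G$. So there are characters $\chi_i$ of $G$ and numbers $a_i\in\oQ$ for which
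\[
\omega':=\omega-\sum_ia_i\,\frac{d\chi_i}{\chi_i}
\]
vanishes on $T$. The form $\omega'$ descends to the torus-free group $G/T$, and hence
\[
\omega(\Log_Gx)=\sum_ia_i\Log\chi_i(x)+\omega'(\Log_Gx)\in\cP_p^{\log}\oplus\cP_p^{\mathrm{II}}.
\]
This determines the kernel of $c_3$ and completes the proof. \qed

\subsection{Applications}
We first spell out Theorem~\ref{T:Structure} in genus one.

\begin{corollary}
Let $E$ be an elliptic curve over $\oQ$. Suppose that we are given
\begin{itemize}
\item differentials $\omega_1,\omega_2$ without residues, whose classes form a basis of $\HdR(E)$;
\item differentials $\xi_1,\dots,\xi_s$ with integer residues, whose residue divisors have $\End(E)$-linearly independent classes in $E(\oQ)$;
\item degree zero divisors $D_1,\dots,D_r$ avoiding all the poles, whose classes in $E(\oQ)$ are $\End(E)$-linearly independent;
\item multiplicatively independent numbers $\alpha_1,\dots,\alpha_k\in\oQ^{\times}$.
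\end{itemize}
Then the $1+k+r(2+s)$ elements
\[
1,\quad\Log\alpha_l,\quad I_p(\omega_1,D_i),\quad I_p(\omega_2,D_i),\quad I_p(\xi_m,D_i)
\]
are linearly independent over $\oQ$. This remains true for the Iwasawa branch if $p,\alpha_1,\dots,\alpha_k$ are multiplicatively independent.
\end{corollary}

\begin{proof}
Apply $c_3$ to a linear relation. By (J4) the images of the $I_p(\xi_m,D_i)$ are the independent tensors $[\Res\xi_m]\otimes[D_i]$, so these terms do not occur. The logarithms do not occur because $\cP_p^{\log}\cap\cP_p^{\mathrm{II}}=0$ and $\cP_p^{\log}\cong\oQ\otimes\oQ^{\times}$. Applying $c_2$ removes the remaining integrals, and then the constant term is zero. For the last assertion, add $p$ to the list of the $\alpha_l$ and recall that the kernel of $\cL\mapsto0$ on $\cP_p$ is $\oQ\cdot\Log p$.
\end{proof}

Our second application concerns a fixed integral with a variable endpoint. It uses the Manin--Mumford theorem for semiabelian varieties \cite{H88}: an irreducible closed subvariety with a Zariski dense set of torsion points is a translate of an algebraic subgroup.

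\begin{corollary}
Let $\omega$ be a rational differential on a curve $X$, regular at $P_0\in X(\oQ)$. Let $S$ be the set of the points $Q\in X(\oQ)$, other than the poles of $\omega$, for which $I_p(\omega,[Q]-[P_0])\in\oQ$. Then $S$ does not depend on $p$ or on the embedding $\oQ\hookrightarrow\oQ_p$. It is finite unless
\[
\omega=df+\varphi^{*}\eta
\]
with $f\in\oQ(X)$, where either $\varphi\colon X\to\PP^1$ and $\eta\in\oQ\cdot dt/t$, or $\varphi$ maps $X$ to an elliptic curve and $\eta$ has no residues.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{C:AllPlaces}. Choose $\fm$ bounding the poles of $\omega$ and avoiding $P_0$. Put $G:=J_{\fm}/N(\omega)$, let $V$ be its vector part, and let $\psi\colon U\to G$ be induced by $j$. We regard $\omega$ as a form on $G$; it vanishes on no subgroup of positive dimension.

Let $Q\in S\cap U$, with $I_p(\omega,[Q]-[P_0])=c$. By Lemma~\ref{L:Key}(a), a positive multiple of $(\psi(Q),c)$ lies in a connected subgroup $N\subset G\times\Ga$ on which $\omega=dt$. The form $\omega$ vanishes on $N\cap(G\times0)$, so the projection $N\to\Ga$ has finite kernel. Hence $N$ is trivial or isomorphic to $\Ga$, and its image in $G$ lies in $V$. Thus $Q$ maps to a torsion point under the composite $\varphi\colon U\to G/V$.

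The image of $\varphi$ contains $0$ and generates the semiabelian variety $G/V$. If $S$ is infinite, the Manin--Mumford theorem therefore gives $\dim G/V\leq1$. If $G/V$ is trivial or is $\Gm$, then $G=V$ or $G=\Gm\times V$, and $\omega$ has the first of the two shapes. Otherwise $G/V$ is an elliptic curve. The $V$-torsor $G\to G/V$ has a rational section $s$, and $\psi-s\circ\varphi$ is a rational map to $V$. By \eqref{E:Additive}, the given differential on $X$ equals $df+\varphi^{*}(s^{*}\omega)$ for some $f\in\oQ(X)$. Finally, $s^{*}\omega$ has no residues because $G$ is torus-free.
\end{proof}

\begin{remark}
The methods of this paper leave the following questions unanswered.
\begin{enumerate}
\item Does the map of Theorem~\ref{T:Comparison} also respect polynomial relations?
\item Is there a similar theorem for iterated integrals of length two, for instance for dilogarithms at algebraic points?
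\end{enumerate}
\end{remark}

\end{document}
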